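\documentclass[11pt]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}
\numberwithin{equation}{section}
\newcommand{\e}{\mathrm e}
\newcommand{\cH}{\mathcal H}

\title[Counting Beyond Bounded Total Interaction]{Deterministic Approximate Counting Beyond\\ Bounded Total Interaction and Pairwise Constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Yin and Zhang gave deterministic approximation schemes for the hardcore and zero-field Ising models whose running-time exponents do not depend on the maximum degree.
We extend their result to all antiferromagnetic two-spin systems in the uniqueness regime.
With uniqueness gap $\delta$, relative error $\epsilon$ is reached in time $(n/\epsilon)^{O_\delta(1)}$, uniformly in the degrees and the parameters, even when the total interaction at a vertex is unbounded.
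We obtain the same bound for the Ising model with arbitrary fields, and for the hardcore model on hypergraphs of bounded edge size, up to the same threshold as on graphs.
For the hardcore model on graphs, we reduce the dependence of the exponent on $1/\delta$ from exponential to polynomial.

Our algorithms write Taylor coefficients as sums over labelled trees and evaluate these sums by compression, using an induction on the arity of the constraints.
Contraction estimates that tolerate vertices of very high degree then supply the zero-free regions needed for extrapolation.
\end{abstract}

\maketitle

\section{Introduction}

Approximate counting offers some of the best test cases for the belief that efficient algorithms do not need randomness.
For antiferromagnetic two-spin systems on graphs of bounded degree, the picture is sharp.
Correlation decay gives a deterministic fully polynomial-time approximation scheme (FPTAS) when the system has uniqueness on regular trees~\cite{Wei06,SST14,LLY13}, and approximation is NP-hard in the non-uniqueness regime~\cite{SS14,GSV16}.
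The exponents of these deterministic algorithms grow with the maximum degree $\Delta$, or otherwise depend on the parameters.
Markov chains achieve exponents that depend only on the distance to the threshold~\cite{CFYZ21}.

Yin and Zhang~\cite{YZ26} recently closed this gap for the hardcore model and the zero-field Ising model, and also treated colorings.
They start from an algorithm for pairwise systems in which the \emph{total interaction} at each vertex, that is, the expected penalty summed over its edges, is a small constant.
They then extrapolate over a bounded distance.
This reaches pairwise systems of bounded total interaction.
Uniqueness, however, does not bound the total interaction, and it is not a notion restricted to pairwise constraints.
So we ask:
\begin{quote}
\emph{Is uniqueness on trees enough for deterministic counting with an exponent that does not depend on the degrees?}
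\end{quote}

We show that it is, for all antiferromagnetic two-spin systems and for the hardcore model on hypergraphs of bounded edge size.
A two-spin system with parameters $\beta\ge0$ and $\gamma,\lambda>0$ on a graph $G=(V,E)$ has partition function
\[
 Z_G=\sum_{\sigma\in\{0,1\}^V}\beta^{m_1(\sigma)}\gamma^{m_0(\sigma)}\lambda^{|\sigma|},
\]
where $m_i(\sigma)$ counts the edges with both ends of spin $i$.
It is \emph{antiferromagnetic} if $\beta\gamma<1$.
It is \emph{$d$-unique with gap $\delta$} if the map $x\mapsto\lambda\bigl(\frac{\beta x+1}{x+\gamma}\bigr)^d$ has derivative of modulus at most $1-\delta$ at its positive fixed point.
Write $\lambda_c(\Delta)=(\Delta-1)^{\Delta-1}/(\Delta-2)^\Delta$.

\begin{theorem}\label{thm:main}
Fix $\delta\in(0,1)$, and let $G$ be a simple graph with $n$ vertices and maximum degree $\Delta\ge3$.
In each case below, a deterministic algorithm approximates the partition function on $G$ to relative error $\epsilon\in(0,1)$ in time $(n/\epsilon)^{O_\delta(1)}$.
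\begin{enumerate}
\item Any antiferromagnetic two-spin system that is $d$-unique with gap $\delta$ for every integer $d\ge1$ such that $d+1$ lies between the minimum and maximum degrees of $G$.
\item The Ising model with monochromatic edge weight $\beta\in\bigl[\frac{\Delta-2+\delta}{\Delta-\delta},\frac{\Delta-\delta}{\Delta-2+\delta}\bigr]$, bichromatic edge weight $1$, and an arbitrary field $\lambda_v>0$ at each vertex.
\item The hardcore model with $0\le\lambda\le(1-\delta)\lambda_c(\Delta)$. Here the exponent is at most $C\delta^{-C}$ for an absolute constant $C$.
\end{enumerate}
\end{theorem}

Part (1) covers systems that are unique up to $\Delta$ on arbitrary graphs, as well as $(\Delta-1)$-unique systems on $\Delta$-regular graphs.
By the hardness results above, its range is optimal on regular graphs except for the threshold itself.
The total interaction in part (1) can be unbounded.
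For example, with $\beta=0$, any $\gamma>1$ and $\lambda=(1-\delta)\e^2\log\gamma$, the system is $d$-unique with gap $\delta/4$ for every $d$, while a vertex of degree $D$ can have total interaction of order $D\lambda$.
Parts (2) and (3) strengthen the Ising and hardcore parts of \cite[Theorem~1]{YZ26}.
The hardcore exponent obtained there is exponential in the reciprocal width of a zero-free strip, and that width is $O(\delta)$.

Our second result drops the restriction to pairwise constraints.
A set of vertices in a hypergraph is \emph{independent} if it contains no edge.

\begin{theorem}\label{thm:hyper}
Fix $\delta\in(0,1)$ and $k\ge2$.
Let $\cH$ be a hypergraph with $n\ge2$ vertices, edges of size at most $k$, and maximum degree at most $\Delta$, where $\Delta\ge3$.
For $0\le\lambda\le(1-\delta)\lambda_c(\Delta)$, a deterministic algorithm approximates $\sum_{I\text{ independent}}\lambda^{|I|}$ to relative error $\epsilon\in(0,1)$ in time $(n/\epsilon)^{O_{\delta,k}(1)}$.
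\end{theorem}

The strongest statement one could hope for would allow $\delta=0$ and have an absolute exponent.
We do not prove it, even for the hardcore model: the exponent in part (3) still diverges at the threshold.
We also do not improve the results of \cite{YZ26} on colorings and matchings.

\begin{remark*}[Computation model]
As in \cite{YZ26}, we count arithmetic operations and comparisons over the reals.
Complex numbers are pairs of reals.
The algorithms use the $2n$-th roots of unity and finitely many constants determined by $\delta$ and $k$.
These may be replaced by approximations with polynomially many bits.
\end{remark*}

\subsection{Technical Overview}
We first compute Taylor coefficients of $\log Z$ in a variable $t$ that scales the activities (Section~\ref{sec:high}), and then extrapolate to the target (Section~\ref{sec:extra}).

For two-spin systems, we flip each vertex so that its less favored spin is $1$.
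Uniqueness on an interval of degrees then forces the activities of high-degree vertices to decay exponentially in their total interaction.
This decay replaces a bound on the total interaction, both in the expansion and in the proof of zero-freeness.
The flips create attractive edges, whose effect on the recursion is not a product of factors bounded by one.
A Fourier representation with nonnegative weights turns it into an average of such products.

Each coefficient becomes a sum over labelled trees, with bounded factors on sets of nodes that lie on a common path.
For factors on pairs, the compression method of \cite{YZ26} evaluates such sums.
Hypergraphs need factors on $k$ nodes, and then the inner products required by the compression cannot be computed by a forward pass.
We observe that they are sums of the same kind with arity smaller by one, and that approximate inner products suffice.

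For part (3), we show that the zero-free region contains a cone of absolute angle with apex at $\lambda_c(\Delta)$.
Extrapolation along a cone costs only a power of $1/\delta$ in the exponent.

\subsection{Related Work}
Our algorithm builds on \cite{YZ26}.
The representation of a function of the recursion history by a short sum of products, and its compression under a Markov law, are their ideas.
The compression is a greedy form of Maurey's empirical method; see \cite{Bar93}.
Our induction on arity is similar in spirit to the induction on degree in generators for polynomials~\cite{Vio09}.

The recursion is Weitz's~\cite{Wei06}, and its hypergraph form is from \cite{LL15,LYZ16}.
Lu, Yang and Zhang~\cite{LYZ16} reached $\lambda_c(\Delta)$ on hypergraphs of bounded degree.
The potential function and the contraction inequality (Lemma~\ref{lem:contract}) are due to Li, Lu and Yin~\cite{LLY13}.
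Their FPTAS already handles unbounded degrees when the system is unique for all $d$, with an exponent that depends on $(\beta,\gamma,\lambda)$.
Extrapolation through a zero-free region is Barvinok's method~\cite{Bar16,PR17}.
Zero-freeness was derived from contraction at fixed degree in \cite{PR19,LSS19,SS21}, and convex invariant sets were used for the large-degree hardcore model in \cite{BBP25}.
Li and Yang~\cite{LY26} treat unbounded degrees under growth conditions on the graph.

\subsection*{AI Disclosure}
This manuscript, including its proofs, was written by an AI system.

\section{High-temperature Expansions}\label{sec:high}

We work with a normal form for two-spin systems.
A \emph{penalty model} consists of a graph $(V,E)$, a number $b\in[0,1)$, and a partition $E=E_\wedge\cup E_\vee$, with $E_\vee=\emptyset$ if $b=0$.
Each vertex has a number $\Lambda_v>0$ and an integer $D_v\ge\max\{2,\deg v\}$.
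An \emph{instance} $J$ is an induced subgraph with activities $0\le\mu_v\le\Lambda_v$.
With $0^0=1$, its partition function is
\[
 Z_J(t)=\sum_{\tau\in\{0,1\}^{V(J)}}\ \prod_v(t\mu_v)^{\tau_v}
 \prod_{uv\in E_\wedge\cap E(J)}b^{\tau_u\wedge\tau_v}\prod_{uv\in E_\vee\cap E(J)}b^{\tau_u\vee\tau_v}.
\]
For $A\ge1$, call the model \emph{$A$-tame} if there is $H\in(0,1-b]$ such that, for every $v$,
\begin{equation}\label{eq:tame}
 (1-b)\Lambda_v\le AH\e^{-w_v},\qquad\text{where } w_v=HD_v/A.
\end{equation}
In particular $\Lambda_v\le A\e^{-w_v}$. No upper bound on $w_v$ is assumed.

\begin{theorem}\label{thm:coef}
Let $J$ be an instance of an $A$-tame model on $n\ge2$ vertices, and put $t_1=1/(2A^2)$.
Then $Z_J(t)\ne0$ for $|t|\le t_1$.
For $m\ge1$ and $\eta\in(0,1)$, the coefficient $[t^m]\log Z_J(t)$ can be computed deterministically within $\eta$ in time $(2^mn/\eta)^{O_A(1)}$.
\end{theorem}

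\subsection{Outline}
Put
\[
 \Phi(x)=\frac{1+bx}{1+x},\qquad
 \phi(x)=-\log\Phi(x)=\sum_{r\ge1}c_rx^r,\qquad
 h(x)=x\phi'(x)=\frac{(1-b)x}{(1+x)(1+bx)}.
\]
Here $|c_r|=(1-b^r)/r\le1-b$.
Let $s_{uv}=1$ on $E_\wedge$ and $s_{uv}=-1$ on $E_\vee$, and fix an order on $V$.

Let $X_{J,v}$ be the ratio of the contributions of $\tau_v=1$ and $\tau_v=0$ to $Z_J$.
Then
\begin{equation}\label{eq:tele}
 Z_J=(1+X_{J,v})Z_{J'},
\end{equation}
where $J'$ is $J-v$ with the activities of the $\vee$-neighbors of $v$ multiplied by $b$.

Let $u_1<\dots<u_d$ be the neighbors of $v$ in $J$.
Give $v$ a separate copy on each of its edges, and switch the copies from $0$ to $1$ in order.
A copy equal to $1$ on an $\wedge$-edge, or to $0$ on a $\vee$-edge, multiplies the activity of the other endpoint by $b$.
Any other copy contributes a nonzero constant.
The $i$th switch therefore multiplies the partition function by $\Phi(X_{J_i,u_i})$ or $b/\Phi(X_{J_i,u_i})$, according to the type of the edge.
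Here $J_i$ is $J-v$ with the activity of $u_j$ multiplied by $b$ when $j<i$ and $vu_j\in E_\wedge$, or when $j>i$ and $vu_j\in E_\vee$.
With $o(v)$ the number of $\vee$-edges at $v$ in $J$, we get
\begin{equation}\label{eq:rec}
 X_{J,v}=t\mu_vb^{o(v)}\exp\Bigl(-\sum_{i=1}^ds_{vu_i}\phi(X_{J_i,u_i})\Bigr).
\end{equation}

Unroll this from a root $v_0$.
The calls are indexed by self-avoiding paths $P=(v_0,\dots,v_\ell)$.
Writing $v=v_\ell$, they satisfy
\begin{equation}\label{eq:path}
 X_P=t\mu_vb^{k(P)}\exp\Bigl(-\sum_{u\in N_J(v)\setminus P}s_{vu}\phi(X_{Pu})\Bigr),
 \qquad k(P)=o(v)+\sum_{i=1}^\ell\chi(v_{i-1},v_i,v).
\end{equation}
Here $\chi(x,y,v)$ equals $1$ if $xv\in E_\wedge$ and $v<y$, equals $-1$ if $xv\in E_\vee$ and $v\le y$, and is $0$ otherwise.
We always have $0\le k(P)\le n$.
Expanding \eqref{eq:path} in $t$ gives sums over labelled trees, which we now show how to evaluate.

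\subsection{Algorithm and analysis}
Let $T$ be a tree with $m$ nodes and root $o$, and write $p(j)$ for the parent of a node $j$.
Let $\Sigma$ be a finite set.
Given a nonnegative vector $K_o$ and nonnegative matrices $K_j$, give a labelling $x\in\Sigma^T$ the weight $K(x)=K_o(x_o)\prod_{j\ne o}K_j(x_{p(j)},x_j)$.
A \emph{chain} is a nonempty set of nodes on one root-to-leaf path.
Suppose each chain $Q$ of size at most $r$ has a function $f_Q:\Sigma^Q\to\mathbb C$ with $|f_Q|\le1$, given by a table.
We call
\[
 S=\sum_xK(x)\prod_Qf_Q(x_Q)
\]
a \emph{tree sum of arity $r$}, and $W=\sum_xK(x)$ its \emph{mass}.

\begin{proposition}\label{prop:tree}
For $\eta\in(0,1/2)$, a tree sum of arity $r$ can be computed deterministically within $\eta W$ in time $(m|\Sigma|/\eta)^{O_r(1)}$.
\end{proposition}

\begin{proof}
We use induction on $r$.
For $r=1$, summing from the leaves is exact.
Let $r\ge2$ and $W>0$.
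A random labelling $\xi$ with law $K/W$ is a Markov chain along $T$, and summing from the leaves gives its transition matrices $M_j$.
We consider only labels of positive probability.

An \emph{atom} at a node $j$ is a product of functions of modulus at most $1$, each depending on the labels of at most $r-1$ strict ancestors of $j$.
It is stored as $O(m^{r-1})$ tables.
A product of atoms at $j$ is an atom at $j$.
So is an atom at a child of $j$, once the label of $j$ is fixed.
Let $\nu_{j,x}$ be the law of the labels of the strict ancestors of $j$, given $\xi_j=x$.

\emph{Compression.}
Let $F=\sum_ia_ig_i$ be a convex combination of atoms at $j$, and let $N=\lceil20m^2/\eta^2\rceil$.
We find an average of $N$ of the $g_i$ within $\eta/m$ of $F$ in $L^2(\nu_{j,x})$.
Each inner product $\langle g_i,g_{i'}\rangle$ is, after division by the mass, a tree sum of arity $r-1$ on the path from $o$ to $j$.
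By induction we can estimate it within $1/N$.

Put $R_0=0$.
For $0\le\ell<N$, choose $i$ to minimize the resulting estimate of $\operatorname{Re}\langle R_\ell,g_i-F\rangle$, and put $R_{\ell+1}=R_\ell+g_i-F$.
The coefficients of $R_\ell$ have absolute sum at most $2\ell$, so each estimate has error at most $4\ell/N\le4$.
The true values average to zero under the weights $a_i$, so the chosen one is at most $8$.
Hence $\|R_{\ell+1}\|^2\le\|R_\ell\|^2+20$.
The average of the chosen atoms is $F+R_N/N$, which is within $\sqrt{20/N}\le\eta/m$ of $F$.

\emph{Recursion.}
Let $g_{j,x}$ be the product of the $f_Q$ whose deepest node is $j$, with the label of $j$ fixed to $x$.
This is an atom at $j$.
Define functions of the labels of the strict ancestors of $j$ by
\[
 F_{j,x}=g_{j,x}\prod_{c\text{ child of }j}\ \sum_{y}M_c(x,y)F_{c,y}(\,\cdot\,,x).
\]
Then $S=W\,\mathbb E F_{o,\xi_o}$.
Going up from the leaves, we compute an average $\widehat F_{j,x}$ of at most $N$ atoms.
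Start with $g_{j,x}$ and multiply in the factors for the children one at a time, using $\widehat F_{c,y}$ in place of $F_{c,y}$.
Each product is a convex combination of at most $N^2|\Sigma|$ atoms, and we compress it under $\nu_{j,x}$.

Let $E_j$ be the $L^2$ norm of $\widehat F_{j,\xi_j}-F_{j,\xi_j}$ under the law of $\xi$.
All functions involved have modulus at most $1$.
By the Markov property and Jensen's inequality, the factor for a child $c$ has error at most $E_c$.
Thus $E_j\le\sum_c(E_c+\eta/m)$, and $E_o\le\eta$.
We return $W\,\mathbb E\widehat F_{o,\xi_o}$.
The algorithm makes polynomially many calls of arity $r-1$, each with polynomial accuracy.
\end{proof}

The function $\chi$ takes both signs, so writing $b^{k(P)}$ as a product along $P$ would give factors as large as $1/b$.
The next lemma avoids this.
Put $\omega=\e^{\pi i/n}$.

\begin{lemma}\label{lem:fourier}
For $c\in[0,1]$ there is a probability vector $q_c$ on $\mathbb Z_{2n}$ such that $c^k=\sum_aq_c(a)\omega^{ak}$ for all integers $0\le k\le n$.
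\end{lemma}

\begin{proof}
For $1\le i\le n$, let $\sigma_i$ equal $1$ on the arc $\{i,\dots,i+n-1\}$ of $\mathbb Z_{2n}$ and $-1$ elsewhere.
The cyclic distance $\operatorname{dist}(k,l)$ is the number of $i$ with $\sigma_i(k)\ne\sigma_i(l)$. Hence
\[
 c^{\operatorname{dist}(k,l)}=\prod_{i=1}^n\Bigl(\frac{1+c}2+\frac{1-c}2\sigma_i(k)\sigma_i(l)\Bigr).
\]
By the Schur product theorem, this circulant matrix is positive semidefinite, and it has unit diagonal.
Its eigenvalues, divided by $2n$, form the required vector.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:coef}]
Suppose that $0\le Y_u\le t_1\Lambda_u\e^{w_u}$ for the neighbors $u$ of $v$.
By \eqref{eq:tame}, $Y_u\le t_1A\le1/2$ and $(1-b)Y_u\le t_1AH$. Therefore
\begin{equation}\label{eq:major}
 \sum_u\sum_{r\ge1}|c_r|Y_u^r\le2t_1AHD_v=w_v.
\end{equation}
Induction on the size of the instance, using \eqref{eq:rec}, now gives $|X_{J,v}|\le t_1\Lambda_v\e^{w_v}\le1/2$ for $|t|\le t_1$.
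By \eqref{eq:tele}, $Z_J\ne0$ on this disc.
Also $\log Z_J$ is a sum of at most $n$ terms $\log(1+X)$, so it suffices to treat one such term, with root $v_0$.

Expand $\log(1+X)=\sum_r(-1)^{r-1}X^r/r$.
Then repeatedly substitute the $r$th power of \eqref{eq:path},
\[
 X_P^r=(t\mu_v)^rb^{rk(P)}\sum_{l\ge0}\frac1{l!}
 \Bigl(-r\sum_{u\in N_J(v)\setminus P}\ \sum_{r'\ge1}s_{vu}c_{r'}X_{Pu}^{r'}\Bigr)^l.
\]
A \emph{shape} is a plane rooted tree with positive integers $r_j$ at its nodes summing to $m$.
There are at most $8^m$ shapes.
The coefficient of $t^m$ is a sum over shapes, and over homomorphisms $j\mapsto v_j$ into $J$ that send $o$ to $v_0$ and are injective on every chain.
Let $P_j$ be the image of the path from $o$ to $j$, and let $l_j$ be the number of children of $j$.
The summand is
\[
 \frac{(-1)^{r_o-1}}{r_o}\prod_j\frac{\mu_{v_j}^{r_j}\,b^{r_jk(P_j)}}{l_j!}
 \prod_{j\ne o}\bigl(-r_{p(j)}\,s_{v_{p(j)}v_j}\,c_{r_j}\bigr).
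\]

Apply Lemma~\ref{lem:fourier} with $c=b^{r_j}$ at each node, introducing a frequency $a_j$.
Label the node $j$ by $(v_{p(j)},v_j,a_j)$, omitting the first entry at the root.
The adjacency conditions, the probabilities $q_c(a_j)$, and the absolute values of the numerical coefficients go into the weights $K_j$.
What remains are signs, the indicators $\mathbf1[v_i\ne v_j]$ for $i$ a strict ancestor of $j$, and the phases $\omega^{a_jo(v_j)}$ and $\omega^{a_j\chi(v_{p(i)},v_i,v_j)}$ for $i\ne o$ an ancestor of $j$ or $j$ itself.
So each shape contributes a tree sum of arity $2$ with $O(n^3)$ labels.

The masses of these sums add up to $[t^m]\bigl(-\log(1-Y_{v_0})\bigr)$, where the formal series $Y_v$ have nonnegative coefficients and solve
\[
 Y_v=t\mu_v\exp\Bigl(\sum_{u\in N_J(v)}\sum_{r\ge1}|c_r|Y_u^r\Bigr).
\]
Iterating this equation from zero and using \eqref{eq:major} gives $Y_v(t_1)\le1/2$.
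The total mass is therefore at most $t_1^{-m}$.
Apply Proposition~\ref{prop:tree} to every shape with accuracy $\eta t_1^m/n$.
\end{proof}

\section{Analytic Extrapolation}\label{sec:extra}

We use the following form of Barvinok's method.
Let $B(I,\rho)$ denote the open $\rho$-neighborhood of $I$ in $\mathbb C$.

\begin{lemma}\label{lem:extra}
Fix $t_1>0$.
Let $Z$ be a polynomial of degree at most $n$, with $Z(0)=1$ and no zeros in $|t|<t_1$.
Suppose that $[t^m]\log Z$ can be estimated within $\eta$ in time $(2^mn/\eta)^{O(1)}$.
Let $0<\sigma\le1$, and let $\Theta$ be holomorphic on $|z|<1+\sigma$, with $\Theta(0)=0$, $|\Theta|\le2$ and $Z\circ\Theta\ne0$.
Suppose its first $m$ Taylor coefficients can be computed in time $\operatorname{poly}(m)$.
Then $\log Z(\Theta(1))$ can be estimated within $\epsilon$ in time $(n/(\sigma\epsilon))^{O(1/\sigma)}$.

In particular, if $Z\ne0$ on $B([0,1],\rho)$ for a fixed $\rho\in(0,1]$, then $\log Z(1)$ can be estimated within $\epsilon$ in time $(n/\epsilon)^{O_\rho(1)}$.
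\end{lemma}

\begin{proof}
Let $F=\log(Z\circ\Theta)=\sum_{j\ge1}F_jz^j$.
Factoring $Z$ gives $\operatorname{Re}F\le L:=n\log(1+2/t_1)$.
By the Borel--Carath\'eodory inequality, $|F_j|\le2L(1+\sigma)^{-j}$.
So the first $m=O(\sigma^{-1}\log(n/(\sigma\epsilon)))$ terms give $F(1)$ within $\epsilon/2$.
We have $F_j=\sum_{i\le j}([t^i]\log Z)[z^j]\Theta^i$, and $|[z^j]\Theta^i|\le2^i$ by Cauchy's estimate.
Accuracy $\eta=\epsilon/(m2^{m+2})$ is therefore enough.

For the last statement, take $a=1-\e^{-2/\rho}$, $\sigma=(1-a)/2$ and $\Theta(z)=-\frac\rho2\log(1-az)$.
Then $\Theta(1)=1$.
On $|z|<1+\sigma$, the real part of $\Theta$ is within $\frac\rho2\log2$ of $[0,1]$, and $|\operatorname{Im}\Theta|<\pi\rho/4$.
So the image lies in $B([0,1],\rho)$.
\end{proof}

Call a vertex $v$ of a penalty model \emph{$\delta$-unique} if, with $d=D_v-1$, the positive solution $\hat x$ of $x=\Lambda_v\Phi(x)^d$ satisfies
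\[
 b\hat x^2\le1\qquad\text{and}\qquad d\,h(\hat x)\le1-\delta.
\]
The first condition is equivalent to $\Lambda_v^2b^{D_v}\le1$.

For the hardcore model we will use the following fact:
\begin{equation}\label{eq:gap}
 b=0,\quad D_v=\Delta\ge3,\quad\Lambda_v\le(1-\delta)\lambda_c(\Delta)
 \quad\Longrightarrow\quad v\text{ is }(\delta/4)\text{-unique}.
\end{equation}
Indeed, $g=d\hat x/(1+\hat x)$ equals $1$ at $\Lambda_v=\lambda_c(\Delta)$.
Below this value $\hat x,g\le1$, and the derivative of $\log g$ with respect to $\log\Lambda_v$ is $1/((1+\hat x)(1+g))\ge1/4$.
We also use $\Delta\lambda_c(\Delta)\le12$.

\begin{lemma}[\cite{LLY13}]\label{lem:contract}
Let $v$ be $\delta$-unique and $0\le\mu\le\Lambda_v$.
Let $y_1,\dots,y_l\in[0,\infty]$ with $l\le D_v-1$, all finite if $b=0$.
Then $x=\mu\prod_i\Phi(y_i)$ satisfies $\sum_i\sqrt{h(x)h(y_i)}\le\sqrt{1-\delta}$.
\end{lemma}

\begin{proof}
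We include a proof in our notation.
Padding with zeros, assume $l=d=D_v-1$.
The case $\mu=0$ is trivial.
Lowering $\Lambda_v$ lowers $\hat x$, and $h$ increases on $[0,b^{-1/2}]$, so we may assume $\mu=\Lambda_v$.
As a function of $u=\phi(y)$, we have $h=(1+b-\e^{-u}-b\e^u)/(1-b)$, which is concave.
By Jensen's inequality, we may take all $y_i$ equal to some $z$.
With $f(z)=\mu\Phi(z)^d$, it remains to show $d^2h(z)h(f(z))\le1-\delta$.

Let $\kappa(x)=xh'(x)/h(x)=\frac1{1+x}+\frac1{1+bx}-1$.
Both $\kappa$ and $\kappa/h=(1/x-bx)/(1-b)$ are strictly decreasing.
The derivative of $\log(h(z)h(f(z)))$ with respect to $\log z$ is
\[
 h(z)\Bigl(\frac{\kappa(z)}{h(z)}-d\,\kappa(f(z))\Bigr).
\]
The bracket is strictly decreasing and is negative for large $z$.
At $\hat x$ it equals $\frac{\kappa(\hat x)}{h(\hat x)}(1-d\,h(\hat x))\ge0$.
So the maximum is attained at its zero $z\ge\hat x$.
If $z=\hat x$, we are done.
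Otherwise $f(z)<\hat x\le b^{-1/2}$, so $h(f(z))\le h(\hat x)$ and $\kappa(f(z))>0$.
Then $d\,h(z)=\kappa(z)/\kappa(f(z))\le1$, and the bound follows.
\end{proof}

\begin{lemma}\label{lem:tube}
For every $A\ge1$ and $\delta\in(0,1)$ there is $\rho>0$ with the following property.
If a model is $A$-tame and all its vertices are $\delta$-unique, then $Z_J\ne0$ on $B([0,1],\rho)$ for every instance $J$.
\end{lemma}

\begin{proof}
Constants in this proof depend only on $A$ and $\delta$.
By Theorem~\ref{thm:coef}, it suffices to treat $t=t_0\e^\zeta$ with $0<t_0\le1$ and $|\zeta|$ at most a small constant.

\emph{A local estimate.}
Put $w_*=2\log(4A)$ and $\theta_*=1/(1+w_*)\le1/2$.
Let $0\le x\le\Lambda_v$ and $|\eta|\le\theta(1+w_v)$, where $\theta\le\theta_*$.
We claim that $z=x\e^\eta$ satisfies
\begin{equation}\label{eq:local}
 |1+z|,\ |1+bz|\ge\tfrac12,\qquad |\phi(z)-\phi(x)-h(x)\eta|\le CH\theta^2.
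\end{equation}
If $w_v\le w_*$, then $|\eta|\le1$ and $\operatorname{Re}z\ge0$.
Otherwise $|z|\le A\e^{(1-w_v)/2}<1/2$.
This proves the first part, which also holds along $x\e^{s\eta}$ for $0\le s\le1$.
We continue $\phi$ along this curve.
Its second derivative with respect to $\eta$ is $h\kappa$, of modulus at most $20(1-b)|z|\le40AH\e^{-w_v/2}$ by \eqref{eq:tame}.
Since $(1+w)^2\e^{-w/2}$ is bounded, the second part follows.

\emph{The induction.}
Put $\nu=\delta/(4A^{3/2})$ and
\[
 \psi_v(x)=\sqrt{h(x)/H}+\frac\nu{1+w_v}.
\]
For $0\le x\le\Lambda_v$ we have $h(x)\le AH\e^{-w_v}$, so $\psi_v(x)(1+w_v)\le C$.
Let $\theta\le\theta_*$ be a small constant, and put $\alpha=\nu\theta$.
We prove two statements by induction on the size of $J$.
First, $Z_J(t)\ne0$.
Second, if $v$ has fewer than $D_v$ neighbors in $J$ and $x=X_{J,v}(t_0)$, then $X_{J,v}(t)=x\e^\eta$ for some $\eta$ with $\psi_v(x)|\eta|\le\alpha$.

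Let $v$ be any vertex of $J$.
Every partition function by which we divided in deriving \eqref{eq:rec} is a nonzero constant times that of a smaller instance.
So \eqref{eq:rec} holds at $t$.
The real ratios $x$ and $x_i=X_{J_i,u_i}(t_0)$ are at most $\Lambda_v$ and $\Lambda_{u_i}$, respectively.
The second statement applies to $u_i$ in $J_i$ and gives $\eta_i$ with
\[
 |\eta_i|\le\theta(1+w_{u_i}),\qquad h(x_i)|\eta_i|\le\alpha\sqrt{Hh(x_i)}\le\alpha\sqrt A\,H.
\]
By \eqref{eq:rec} and \eqref{eq:local}, $X_{J,v}(t)=x\e^\eta$ with
\[
 |\eta|\le U+|\zeta|+Cw_v\theta^2,\qquad
 U:=\alpha\sum_i\sqrt{Hh(x_i)}\le\alpha A^{3/2}w_v.
\]
For small $\theta$ and $|\zeta|$, this is at most $\theta_*(1+w_v)$.
Hence $1+X_{J,v}(t)\ne0$ by \eqref{eq:local}, and $Z_J(t)\ne0$ by \eqref{eq:tele}.

Now suppose $v$ has fewer than $D_v$ neighbors in $J$.
Note that $b/\Phi(y)=\Phi(1/(by))$ and $h(1/(by))=h(y)$.
So Lemma~\ref{lem:contract} applies with $y_i=x_i$ on $\wedge$-edges and $y_i=1/(bx_i)$ on $\vee$-edges.
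It gives $\sqrt{h(x)/H}\,U\le\alpha\sqrt{1-\delta}$. Therefore
\[
 \psi_v(x)|\eta|\le\alpha\sqrt{1-\delta}+\nu A^{3/2}\alpha+C(|\zeta|+\theta^2)
 \le\alpha(1-\delta/4)+C(|\zeta|+\theta^2).
\]
This is at most $\alpha=\nu\theta$ if we choose first $\theta$ and then $|\zeta|$ small enough.
\end{proof}

For the hardcore model, the zero-free region narrows only linearly toward the threshold.

\begin{lemma}\label{lem:cone}
There is an absolute constant $c\in(0,1)$ such that the following holds.
For every $\Delta\ge3$ and every graph of maximum degree at most $\Delta$, the independence polynomial is nonzero at $t\lambda_c(\Delta)$ whenever $|t-t_0|<c(1-t_0)$ for some $t_0\in[0,1)$.
\end{lemma}

The proof is in Appendix~\ref{app:cone}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
It suffices to estimate $\log Z$ within $\epsilon/2$.
For parts (1) and (2), we reduce to a tame penalty model whose vertices are $\delta$-unique.
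Theorem~\ref{thm:coef} and Lemmas~\ref{lem:tube} and~\ref{lem:extra} then apply.

We first show that every $\delta$-unique vertex satisfies
\begin{equation}\label{eq:apriori}
 \Lambda_v\le C_0,\qquad D_v(1-b)\Lambda_v\le C_0,\qquad\text{where }C_0=\frac{16}\delta\e^{8/\delta}.
\end{equation}
Since $b\hat x^2\le1$, we have
\[
 \delta\le1-h(\hat x)=\frac{1+2b\hat x+b\hat x^2}{(1+\hat x)(1+b\hat x)}\le\frac4{1+\hat x}.
\]
So $1+\hat x\le4/\delta$ and $h(\hat x)\ge(1-b)\hat x\delta/8$, whence $d(1-b)\hat x\le8/\delta$.
Finally, $\Lambda_v=\hat x\Phi(\hat x)^{-d}\le\hat x\e^{d(1-b)\hat x}$, which gives \eqref{eq:apriori}.

\emph{Part (1).}
Put $b=\beta\gamma$ and $\ell_D=\lambda\gamma^{-D}$.
The weight of $\sigma$ is $\gamma^{|E|}\prod_v\ell_{\deg v}^{\sigma_v}\prod_{uv\in E}b^{\sigma_u\sigma_v}$.
Call $v$ \emph{flipped} if $\ell_{\deg v}^2b^{\deg v}>1$.
Put $\tau_v=1-\sigma_v$ at flipped vertices and $\tau_v=\sigma_v$ elsewhere.
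We have
\[
 b^{(1-\tau_u)(1-\tau_v)}=b^{1-\tau_u-\tau_v}\,b^{\tau_u\wedge\tau_v},\qquad
 b^{\tau_u(1-\tau_v)}=b^{-\tau_v}\,b^{\tau_u\vee\tau_v}.
\]
Up to an explicit factor, we thus obtain the partition function of a penalty model.
Its $\vee$-edges are those with exactly one flipped end, and a vertex of degree $D$ has activity
\[
 \Lambda(D)=\min\{\lambda\gamma^{-D},\ \lambda^{-1}\beta^{-D}\}.
\]
Components with at most two vertices are handled exactly.
Summing out any other vertex of degree one multiplies its neighbor's activity by a number in $[0,1]$.
This leaves an instance on the vertices of degree at least $2$, with $D_v$ the original degree and $\Lambda_v=\Lambda(D_v)$.

Let $I$ be the set of integers $D\ge2$ between the minimum and maximum degrees.
Rescaling the variable by $\gamma$ conjugates the map in the definition of $(D-1)$-uniqueness to $x\mapsto\ell_D\Phi(x)^{D-1}$.
At flipped degrees, the substitution $x\mapsto1/(bx)$ then replaces $\ell_D$ by $\Lambda(D)$.
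So the conditions of $\delta$-uniqueness, and hence \eqref{eq:apriori}, hold for every $D\in I$.

To check tameness, put $a_D=(1-b)\Lambda(D)$.
Its logarithm is concave in $D$.
Let $H_0=a_{D_0}$ be its maximum on $I$.
By \eqref{eq:apriori}, $H_0\le C_0(1-b)$ and $D_0\le C_0/H_0$.
Put $D_1=\lceil\e C_0/H_0\rceil\le4C_0/H_0$.
We claim that
\[
 a_D\le H_0\e^{1-D/D_1}\qquad(D\in I).
\]
This is clear for $D\le D_1$.
If $D>D_1$, then $D_1\in I$ and $a_{D_1}\le C_0/D_1\le H_0/\e$.
Concavity then gives $\log(a_D/H_0)\le-(D-D_0)/(D_1-D_0)\le-D/D_1$.
The claim implies \eqref{eq:tame} with $H=H_0/C_0$ and $A=\e C_0$.

\emph{Part (2).}
The case $\beta=1$ is trivial.
Otherwise put $\vartheta=\min\{\beta,1/\beta\}$ and $b=\vartheta^2$.
Let $\tau_v=1$ denote the spin that the field at $v$ disfavors, breaking ties arbitrarily.
Each edge weight is proportional to one of
\[
 \vartheta^{\mathbf1[\tau_u\ne\tau_v]}=\vartheta^{-\tau_u-\tau_v}\,b^{\tau_u\vee\tau_v},\qquad
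 \vartheta^{\mathbf1[\tau_u=\tau_v]}=\vartheta^{1-\tau_u-\tau_v}\,b^{\tau_u\wedge\tau_v}.
\]
We obtain a penalty model with $\Lambda_v=\min\{\lambda_v,1/\lambda_v\}\vartheta^{-\deg v}\le b^{-\deg v/2}$, and we remove vertices of degree at most one as before.
Since $\max h=\frac{1-\vartheta}{1+\vartheta}\le\frac{1-\delta}{\Delta-1}$, every remaining vertex is $\delta$-unique.
Also $(1-b)\Delta\le6$.
By \eqref{eq:apriori}, the model is tame with $H=1-b$ and $A=\e C_0$.

\emph{Part (3).}
Take $b=0$, $\Lambda_v=\mu_v=\lambda_c(\Delta)$ and $D_v=\Delta$.
This model is $40$-tame with $H=1/\Delta$, so Theorem~\ref{thm:coef} applies with absolute constants.
We need $Z(t_*)$ for $t_*=\lambda/\lambda_c(\Delta)\le1-\delta$.
With $c$ from Lemma~\ref{lem:cone}, fix an integer $N>5/c$ and put
\[
 a=1-(1-t_*)^N,\qquad\Theta(z)=1-(1-az)^{1/N},\qquad\sigma=\delta^N\le1-a.
\]
Then $\Theta(0)=0$ and $\Theta(1)=t_*$.
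For $|z|<1+\sigma$ we have $|az|<1$.
So $1-\Theta(z)=r\e^{i\varphi}$ with $0<r<2^{1/N}$ and $|\varphi|<\pi/(2N)$.
If $r\le1$, then $|\Theta(z)-(1-r)|<cr$.
If $r>1$, then $|\Theta(z)|<5/N<c$.
In both cases $|\Theta(z)|\le2$, and $Z(\Theta(z))\ne0$ by Lemma~\ref{lem:cone}.
Lemma~\ref{lem:extra} gives time $(n/(\delta^N\epsilon))^{O(\delta^{-N})}$, as required.
\end{proof}

\section{Counting Independent Sets in Hypergraphs}\label{sec:hyper}

Fix $k$, $\Delta$ and $0<\lambda\le(1-\delta)\lambda_c(\Delta)$.
In this section a hypergraph has maximum degree at most $\Delta$ and nonempty edges of size at most $k$.
Repeated edges are allowed, and the vertices and edges are ordered.
Let $Z_\cH(t)$ be the partition function at activity $t\lambda$.
Let $X_{\cH,v}$ be the ratio of the contributions with $v$ occupied and unoccupied, and put $p_{\cH,v}=X_{\cH,v}/(1+X_{\cH,v})$.
Then $Z_\cH=(1+X_{\cH,v})Z_{\cH'}$, where $\cH'$ is obtained by deleting $v$ and its edges.

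If $\{v\}$ is an edge, we call $v$ \emph{blocked}, and $X_{\cH,v}=0$.
Otherwise let $e_1<\dots<e_d$ be the edges at $v$.
Form $\cH_i$ by removing $v$ from $e_1,\dots,e_{i-1}$, discarding $e_i,\dots,e_d$, and deleting $v$.
Adding the constraints $e_i\setminus\{v\}$ one at a time gives
\begin{equation}\label{eq:hrec}
 X_{\cH,v}=t\lambda\prod_{i=1}^d(1-P_i),\qquad P_i=\prod_{u\in e_i\setminus\{v\}}p_{\cH_{i,u},u}.
\end{equation}
Here $\cH_{i,u}$ is $\cH_i$ with the vertices of $e_i\setminus\{v\}$ that precede $u$ conditioned to be occupied, that is, removed from the vertex set and from all edges.
If one of these vertices is blocked at its turn, then $P_i=0$ and the later factors are irrelevant.
The vertex $u$ has degree at most $\Delta-1$ in $\cH_{i,u}$.

\subsection{Algorithm and analysis}

\begin{lemma}\label{lem:hcoef}
Put $t_1=1/(4000k)$. Then $Z_\cH(t)\ne0$ for $|t|\le t_1$.
Moreover, $[t^m]\log Z_\cH$ can be computed deterministically within $\eta$ in time $(2^mn/\eta)^{O_k(1)}$.
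\end{lemma}

\begin{proof}
We have $\e t_1\lambda\le1/(100k\Delta)$.
Induction in \eqref{eq:hrec} gives $|X|\le\e t_1\lambda$ on the disc, which proves the first statement.
For the second, discard repeated edges, so that there are at most $n^k$.
It suffices to treat one term $\log(1+X)$.

\emph{Histories.}
A call in \eqref{eq:hrec} is reached by a sequence of \emph{steps} $(v,e,F,u)$.
Here $e$ is an original edge at the current vertex $v$, the set $F$ consists of its remaining vertices other than $v$, and $u\in F$ is the next vertex.
The step \emph{removes} $v$ and the vertices of $F$ that precede $u$.
It \emph{discards} all edges $e'\ge e$ that contain $v$.
Along a history, each vertex is removed at most once.

For a history $Q$ ending at $v$, let $B_Q$ indicate that $v$ is not blocked.
For $e\ni v$ and nonempty $F\subseteq e\setminus\{v\}$, let $I_Q(e,F)$ indicate that $e$ has not been discarded and that $F$ is the set of its remaining vertices other than $v$.
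Then
\[
 X_Q^r=(t\lambda)^rB_Q\exp\Bigl(-r\sum_{e,F}I_Q(e,F)\sum_{s\ge1}\frac1s\prod_{u\in F}p_{Q,(v,e,F,u)}^s\Bigr),
 \qquad p^s=\sum_{r\ge s}(-1)^{r-s}\binom{r-1}{s-1}X^r.
\]

\emph{The indicators as products.}
The indicator $I_Q(e,F)$ requires that no step discards $e$ and no step removes a vertex of $F$.
Each of these is a product over steps.
It also requires that the number of unremoved vertices in $e\setminus(F\cup\{v\})$ is zero.
This number lies in $[0,n]$ and is a constant minus a sum over steps.
By Lemma~\ref{lem:fourier} with $c=0$, the last condition is an average of products of phases, one for each step.

Next consider $B_Q$.
A step that discards an edge $e\ni v$ also removes a vertex of $e\setminus\{v\}$, and no vertex is removed twice.
So $v$ is blocked exactly when there are an edge $e\ni v$ and a set of at most $k-1$ steps that together remove all of $e\setminus\{v\}$, none of which discards $e$.
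Hence $B_Q$ is a product of indicators, each depending on $v$ and at most $k-1$ steps.

\emph{The expansion.}
Expand the exponentials as in the proof of Theorem~\ref{thm:coef}.
A shape is now a plane tree in which vertex nodes and edge nodes alternate.
Vertex nodes carry multiplicities $r$ summing to $m$.
An edge node carries a multiplicity $s$, at most that of each of its children, and has one child for each element of $F$.
There are at most $2m$ nodes and at most $64^m$ shapes.

Label an edge node by $(v,e,F)$ and a frequency, and label a non-root vertex node by its step.
By the previous paragraphs, each shape contributes a tree sum of arity $k$ with $n^{O_k(1)}$ labels.
Labellings that contain an invalid step contribute zero in total, by the indicator at a first invalid step.

The total mass is at most $[t^m](-\log(1-Y))$, where
\[
 Y=t\lambda\exp\Bigl(-\Delta\sum_{f=1}^{k-1}\binom{k-1}f\log(1-q^f)\Bigr),\qquad q=\frac Y{1-Y}.
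\]
If $0\le Y\le1/(100k\Delta)$, the exponent is at most $8k\Delta Y\le1$.
Iteration from zero gives $Y(t_1)\le\e t_1\lambda$, so the total mass is at most $t_1^{-m}$.
Proposition~\ref{prop:tree} completes the proof.
\end{proof}

\subsection{Analytic extrapolation}

\begin{proof}[Proof of Theorem~\ref{thm:hyper}]
The case $\lambda=0$ is trivial.
By Lemmas~\ref{lem:extra} and~\ref{lem:hcoef}, it suffices to show $Z_\cH(t_0\e^\zeta)\ne0$ for $0<t_0\le1$ and $|\zeta|$ at most a constant depending on $\delta$ and $k$.

Write $x$ and $p$ for the values of $X_{\cH,v}$ and $p_{\cH,v}$ at $t_0$.
Then $p\le\min\{\lambda,4/5\}$.
Put $\nu=\delta/200$ and $\alpha=\nu\theta$ for a small constant $\theta$.
We show by induction on the number of vertices that $Z_\cH(t_0\e^\zeta)\ne0$, and that each vertex of degree at most $\Delta-1$ satisfies
\[
 X_{\cH,v}(t_0\e^\zeta)=x\e^\eta,\qquad\bigl(\sqrt{p/\lambda}+\nu\bigr)|\eta|\le\alpha.
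\]
Blocked vertices are trivial, as are factors of \eqref{eq:hrec} with $P_i=0$.

Consider another factor, with real value $1-P$, where $P=\prod_up_u$.
View $\log(1-P)$ as a function of the perturbations $\eta_u$.
On a polydisc of radius depending only on $k$, the perturbed product has modulus at most $\min\{2\lambda,9/10\}$.
The logarithm is therefore holomorphic and $O(\lambda)$ there.
By induction $|\eta_u|\le\min\{\theta,\alpha\sqrt{\lambda/p_u}\}$.
So Cauchy's estimate shows that the logarithm changes by at most
\[
 \frac P{1-P}\sum_u(1-p_u)|\eta_u|+O_k(\lambda\theta^2)
 \le\alpha\sqrt\lambda\,\frac P{1-P}\sum_u\bigl(p_u^{-1/2}-p_u^{1/2}\bigr)+O_k(\lambda\theta^2).
\]
Since $\sinh$ is superadditive on $[0,\infty)$, the last sum is at most $P^{-1/2}-P^{1/2}$.
Summing over the edges at $v$ and using $\Delta\lambda\le12$ gives
\[
 |\eta|\le\alpha\sum_i\sqrt{\lambda P_i}+|\zeta|+O_k(\theta^2),\qquad\sum_i\sqrt{\lambda P_i}\le12.
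\]
For small $\theta$ and $|\zeta|$ we get $|\eta|\le1$, so $1+X_{\cH,v}\ne0$ and $Z_\cH\ne0$.

If $v$ has degree at most $\Delta-1$, apply \eqref{eq:gap} and Lemma~\ref{lem:contract} with $b=0$ and $y_i=P_i/(1-P_i)$.
This gives $\sum_i\sqrt{pP_i}\le1-\delta/8$. Hence
\[
 \bigl(\sqrt{p/\lambda}+\nu\bigr)|\eta|\le\alpha(1-\delta/8+12\nu)+O_k(|\zeta|+\theta^2).
\]
This is at most $\alpha$ once $\theta$, and then $|\zeta|$, are small enough.
\end{proof}

\appendix
\section{A zero-free cone for the hardcore model}\label{app:cone}

\begin{proof}[Proof of Lemma~\ref{lem:cone}]
All constants in this proof are absolute.
Theorem~\ref{thm:coef} covers the disc $|t|\le t_1=1/3200$.
It therefore suffices to prove nonvanishing at activity $\lambda\e^{i\varphi}$, where
\[
 \lambda=(1-\delta)\lambda_c(\Delta),\qquad0<\delta\le1-t_1/2,\qquad|\varphi|\le c_2\delta,
\]
for a small constant $c_2>0$.
Put $d=\Delta-1$ and
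\[
 T(s)=d\log(1+\lambda\e^{-s}),\qquad g(a)=\sqrt{d(1-\e^{-a/d})}.
\]
The product $d\lambda$ lies between a positive constant and $8$.
So $c_0\le T\le8$ on $[0,9]$ for a constant $c_0>0$, and the first three derivatives of $T$ are bounded on $B([0,9],1)$.
The function $g$ is concave and at most $3$ on $[0,9]$.
On $[c_0/2,9]$ it is bounded away from zero and has bounded derivative.
Also $|T'(a)|=g(T(a))^2\le T(a)$.

\emph{Quadratic slack.}
Put $\Gamma(a)=g(a)g(T(a))$, and let $a_*$ maximize $\Gamma$ on $[0,9]$.
Lemma~\ref{lem:contract} and \eqref{eq:gap}, with all $y_i=\e^{a/d}-1$, give $\Gamma\le1-\delta/8$.
The function $\log g(T(a))$ is concave, and on $(0,9]$ we have
\[
 (\log g)''(a)=-\frac{\e^{-a/d}}{2d^2(1-\e^{-a/d})^2}\le-\frac{\e^{-9/2}}{162}.
\]
So $\log\Gamma$ is uniformly strongly concave, and for some $c_3>0$,
\begin{equation}\label{eq:slack}
 1-\Gamma(a)\ge c_3\bigl(\delta+(a-a_*)^2\bigr)\qquad(0\le a\le9).
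\end{equation}

\emph{An invariant set.}
Put $\mu=|T'(a_*)|/(a_*|T'(a_*)|+T(a_*))\in[0,1]$.
This choice makes
\[
 L(a)=(\mu a-1)T'(a)-\mu T(a)
\]
vanish at $a_*$, so $|L(a)|\le C|a-a_*|$.
Let $\theta=c_1\sqrt\delta$ for a small constant $c_1$, and take $c_2\le c_1$, so that $|\varphi|\le\theta$.
The set
\[
 U=\{a+iy:\ 0\le a\le9,\ |y-\mu\varphi a|\le\theta g(a)\}
\]
is convex and contains $0$, and its points satisfy $|y|\le12\theta$.
We claim that $T(s-i\varphi)\in U$ for every $s\in U$.

Write $s=a+iy$ and $T(s-i\varphi)=a'+iy'$.
Since $T$ is real on the real axis, Taylor's theorem gives
\[
 a'=T(a)+O(\theta^2),\qquad y'=(y-\varphi)T'(a)+O(\theta^3).
\]
Thus $a'\in[c_0/2,9]$ for small $c_1$, and
\[
 y'-\mu\varphi a'=T'(a)(y-\mu\varphi a)+\varphi L(a)+O(\theta^3).
\]
The first term on the right has modulus at most $\theta\,\Gamma(a)\,g(T(a))$.
Using \eqref{eq:slack} and $g(a')=g(T(a))+O(\theta^2)$, we find, for some $c_4>0$,
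\[
 \theta g(a')-|y'-\mu\varphi a'|\ge c_4\theta\bigl(\delta+(a-a_*)^2\bigr)-C|\varphi|\,|a-a_*|-C\theta^3.
\]
For small $c_1$, half of the first term on the right exceeds $C\theta^3$.
The other half is at least $c_4\theta\sqrt\delta\,|a-a_*|=c_4c_1\delta|a-a_*|$.
This is at least $C|\varphi|\,|a-a_*|$ when $c_2$ is small enough, which proves the claim.

\emph{Induction on the number of vertices.}
At $b=0$, the recursion \eqref{eq:rec} involves only induced subgraphs, since a vertex of activity zero may be deleted.
We show that each such graph has nonzero partition function, and that $d\log(1+X)\in U$ at each vertex of degree at most $d$.
At any vertex, the recursion reads
\[
 X=\lambda\e^{i\varphi-s},\qquad s=\frac1d\sum_jd\log(1+X_j).
\]
By induction, each term $d\log(1+X_j)$ lies in $U$.
There are at most $d+1$ terms, so $|\operatorname{Im}s|\le18\theta$ and $\operatorname{Re}X>0$.
By \eqref{eq:tele}, the partition function is nonzero.
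If there are at most $d$ terms, then $s\in U$, because $U$ is convex and contains $0$.
Hence $d\log(1+X)=T(s-i\varphi)\in U$, completing the induction.
\end{proof}

\end{document}
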